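\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\smallo}{{\scriptstyle\mathcal{O}}}
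\newcommand{\TO}{T_{\cO}}
\newcommand{\TM}{T_{\mfM}}
\newcommand{\Ls}{\cL_s}
\newcommand{\dclL}{\dcl_\cL}
\newcommand{\rkL}{\rk_\cL}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{A trichotomy for $T$-convex fields with an arbitrary monomial group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\cR$ be an o-minimal field with theory $T$, equipped with a proper $T$-convex valuation ring. We show that if $\cR$ defines an exponential function, then every monomial group, and even every angular component map, defines a discretely ordered subring of $\cR$. This removes the compatibility hypothesis from the exponential half of a dichotomy of Kaplan and Kesting, and it strengthens the conclusion. For power bounded $T$ and a compatible monomial group, we decompose definable sets of any arity into manifolds, and we prove d-minimality in the sense of Fornasiero, which Kaplan and Kesting left open. It follows that all, some, or none of the expansions by a monomial group are tame, according to whether $T$ is power bounded with only rational exponents, power bounded with an irrational exponent, or exponential.
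\end{abstract}
\maketitle

%------------------------------------------%
\section*{Introduction}
%------------------------------------------%
Fix an o-minimal expansion $\cR$ of a real closed field, with complete theory $T$, and a proper $T$-convex subring $\cO$ of $\cR$ in the sense of van den Dries and Lewenberg~\cite{DL95}. A \textbf{monomial group} for $(\cR,\cO)$ is a subgroup $\mfM$ of $\cR^>$ containing exactly one element of each valuation. In~\cite{KK}, Kaplan and Kesting proved a dichotomy for the structures $(\cR,\cO,\mfM)$ in which $\mfM$ is \emph{compatible} with $T$. If $T$ is power bounded and $\mfM$ is closed under the power functions, then the structure is distal, and each definable subset of $\cR$ is an open set together with finitely many discrete sets. If $T$ is exponential and the monomials greater than $1$ are closed under $\exp$, then some definable set has $\N$ as an initial segment, so $\N$ is externally definable.

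In the exponential case, compatibility is a strong requirement. Here are two expansions of the exponential field $\T$ of transseries to which the dichotomy does not apply:
\begin{enumerate}
\item Take a homomorphism $\chi$ from the group of transmonomials to $\R^>$ with $\chi(x)=1$ and $\chi(e^x)=2$. The elements $\chi(\fm)\fm$ form a monomial group which contains $x$ and omits $e^x$.
\item Name no monomials at all, but only the map which sends a nonzero transseries to its leading coefficient. This is an \emph{angular component}, the usual substitute for a monomial group in the model theory of valued fields.
\end{enumerate}
One might therefore hope that a well-chosen monomial group, or at least a well-chosen angular component, gives a tame expansion of an exponential field. Our main result is that this never happens. \emph{If $T$ is exponential, then every monomial group and every angular component defines a discretely ordered subring of $\cR$} (Theorems~\ref{thm:main} and~\ref{thm:ac}). The nonnegative part of this subring has $\N$ as an initial segment, and it is moreover a model of Robinson arithmetic. For monomial groups, we deduce this from a statement involving neither a valuation nor an exponential: \emph{any ordered field with a discrete cobounded additive subgroup defines a discretely ordered subring} (Theorem~\ref{thm:lattice}).

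The argument in~\cite{KK}, which follows Camacho~\cite{Ca17}, recovers the powers of a monomial $\fm$ by truncating $(1-\fm)^{-1}$. It requires the large monomials to lie in $\log\mfM$, whereas in general $\log \mfM$ is an arbitrary additive complement to $\cO$. We start instead from an idea of Kartas~\cite{Ka22}. He proved that Hahn fields and Puiseux series fields over an infinite field become undecidable when expanded by the constant term map, and that they interpret $(\N,+,\cdot)$ if the value group has rank one. His key observation is that the constant term of $x/(1-ct)$ is a polynomial in the coefficient $c$. We use the same fractions, but we have no series expansions, no linearity over the residue field, and no bound on the rank, so we cannot assume that the resulting zero sets are finite. We show that they form a family closed under adding a point, and that this is enough.

We also strengthen the power bounded half of the dichotomy. For compatible $\mfM$, every definable subset of $\cR^n$ is a finite union of definable manifolds, each locally definable in the o-minimal reduct, and topological dimension is additive in fibers. This gives d-minimality in the sense of Fornasiero~\cite{Fo11}, answering a question raised in~\cite[Section 3]{KK}. Compatibility cannot be dropped here: if $T$ has an irrational exponent, then some monomial groups define $\Z$. Altogether there are three cases (Corollary~\ref{cor:trichotomy}):
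\begin{enumerate}
\item If $T$ is power bounded with field of exponents $\Q$, then every expansion by a monomial group is distal and d-minimal.
\item If $T$ is power bounded with a larger field of exponents, then some of these expansions are distal and d-minimal, and others define $\Z$.
\item If $T$ is exponential, then all of these expansions define a discretely ordered subring.
\end{enumerate}
Fornasiero and Hieronymi~\cite{FH15} showed that a definably complete expansion of an ordered field either defines a discrete subring or has the property that definable images of definable discrete sets are nowhere dense. Our structures are not definably complete, but our results give this same alternative for the structures considered in~\cite{KK}.

Section~\ref{sec:prelim} collects the facts that we use. Sections~\ref{sec:sets} and~\ref{sec:dmin} treat compatible monomial groups for power bounded $T$, and Section~\ref{sec:incompatible} constructs incompatible ones which define $\Z$. The results on ordered fields are in Section~\ref{sec:cobounded}, and we apply them to exponential $T$ in Section~\ref{sec:exponential}. The proof of the main result does not depend on Sections~\ref{sec:sets}--\ref{sec:incompatible}.

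%------------------------------------------%
\section{Preliminaries}\label{sec:prelim}
%------------------------------------------%
\subsection*{Notation and conventions}
Definability allows parameters unless we say otherwise, and subrings contain $1$. Let $K$ be an ordered field, with its order topology. A \textbf{box} in $K^n$ is a product of nonempty bounded open intervals. For $X\subseteq K$, we write $X^>$ and $X^{\geq}$ for the sets of positive and nonnegative elements of $X$. An additive subgroup $H$ of $K$ is \textbf{cobounded} if $K=H+[-d,d]$ for some $d\in K^>$. Similarly, a subgroup $G$ of $K^>$ is cobounded if $K^>=G\cdot[d^{-1},d]$ for some $d>1$.

A subring $Z$ of $K$ is \textbf{discretely ordered} if $Z\cap(0,1)=\emptyset$. Then $Z^{\geq}$ is a model of Robinson arithmetic with initial segment $\N$. An expansion of $K$ which defines such a subring has the independence property, as divisibility shatters every finite set of prime numbers.

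\begin{lemma}\label{lem:parameters}
If an expansion of $K$ defines a discretely ordered subring, then it defines one without parameters.
\end{lemma}
\begin{proof}
Let $\varphi(x,y)$ be a formula without parameters, some instance of which defines such a subring. The set of $b$ for which $\varphi(K,b)$ is a discretely ordered subring is nonempty and $\emptyset$-definable. Take the intersection of these subrings.
\end{proof}

\subsection*{O-minimality}
From now on, $T$ is a complete o-minimal theory in a language $\cL$, its models expand real closed ordered fields, and $\cR\models T$. We use cell decomposition and o-minimal dimension theory as in~\cite{vdD98}. The rank of a tuple $a$ over a set $B$ in the pregeometry $\dclL$ is written $\rkL(a|B)$.

A \textbf{power function} is a definable endomorphism of $\cR^>$. It is written $x\mapsto x^\lambda$, where $\lambda$ is its derivative at $1$, and these $\lambda$ form the \textbf{field of exponents} $\Lambda$.

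\begin{fact}[\cite{Mi96}]\label{fact:miller}
Exactly one of the following holds:
\begin{enumerate}
\item $T$ is \textbf{power bounded}: in each model, each definable unary function is eventually bounded by a power function. In this case the power functions are $\emptyset$-definable, so $\Lambda\subseteq\dclL(\emptyset)$ depends only on $T$.
\item $T$ is \textbf{exponential}: there is a $\emptyset$-definable isomorphism of ordered groups $\exp\colon \cR\to\cR^>$ with $\exp'=\exp$. We denote its inverse by $\log$.
\end{enumerate}
\end{fact}

\subsection*{\texorpdfstring{$T$}{T}-convex subrings}
A proper convex subring $\cO$ of an ordered field is a bounded valuation ring, and its maximal ideal $\smallo$ is convex and nonzero. We write $v$ for the valuation, $\Gamma$ for the additive value group, and $\pi\colon\cO\to\bk$ for the map onto the ordered residue field. A convex subring of $\cR$ is \textbf{$T$-convex} if each continuous $\emptyset$-definable function $\cR\to\cR$ maps it into itself. Such a subring contains $\dclL(\emptyset)$. Let $\TO$ be the theory of models of $T$ with a proper $T$-convex subring. For power bounded $T$, the rule $\lambda v(a)= v(a^\lambda)$, where $a>0$, makes $\Gamma$ a $\Lambda$-vector space.

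\begin{fact}[{\cite[Section 3]{DL95}, \cite[Section 5]{vdD97}}]\label{fact:residue}
Let $(\cR,\cO)\models\TO$, and let $b$ be an element of an elementary extension of $\cR$ with $\cO<b<\cR^>\setminus\cO$. Then $\dclL(\cR\cup\{b\})$ has a $T$-convex subring $\cO'$ with $b\in\cO'$ and $\cO'\cap\cR=\cO$. If $T$ is power bounded, then this extension does not enlarge the value group.
\end{fact}

The last assertion is a case of the Wilkie inequality. The next fact combines three results on Hensel minimality: $\TO$ is $1$-h-minimal for power bounded $T$, this persists under the expansions in question, and it implies that infinite definable subsets of the field contain a ball.

\begin{fact}[{\cite[Section 1.2]{CHR22}}]\label{fact:hmin}
Let $T$ be power bounded, and expand a model of $\TO$ by arbitrary relations on the group $\cR^\times/(1+\smallo)$. Then each infinite definable subset of $\cR$ has interior.
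\end{fact}

\subsection*{Monomial groups and angular components}
Let $\cO$ be a proper convex subring of $\cR$. The monomial groups for $(\cR,\cO)$ are the complements to $(\cO^\times)^>$ in the $\Q$-vector space $\cR^>$. An \textbf{angular component} is a group homomorphism $\ac\colon\cR^\times\to\bk^\times$ which agrees with $\pi$ on $\cO^\times$. Given a monomial group $\mfM$ and $a\in\cR^\times$, let $s(a)$ be the monomial with the same valuation as $a$, and put $s(0)\coloneqq0$. Then $s$ is locally constant on $\cR^\times$, and $a\mapsto\pi(a/s(a))$ is an angular component. The structures $(\cR,\cO,\mfM)$ and $(\cR,s)$ have the same $\emptyset$-definable sets. We put $\Ls\coloneqq\cL\cup\{s\}$.

Suppose that $T$ is power bounded and $(\cR,\cO)\models\TO$. Then $\mfM$ is \textbf{compatible} if it is a $\Lambda$-subspace of $\cR^>$. Compatible monomial groups exist, since $(\cO^\times)^>$ is a $\Lambda$-subspace, and for $\Lambda=\Q$ there are no others. Let $\TM$ be the theory of models of $\TO$ with a compatible monomial group.

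\begin{fact}[{\cite[Corollaries 2.2 and 3.1, Theorem 4.1]{KK}}]\label{fact:KK}
For power bounded $T$, the theory $\TM$ is complete and distal. It eliminates quantifiers in $\Ls$, provided that $T$ is universally axiomatized and eliminates quantifiers.
\end{fact}

%------------------------------------------%
\section{Definable sets for power bounded \texorpdfstring{$T$}{T}}\label{sec:sets}
%------------------------------------------%
Until the end of Section~\ref{sec:dmin}, $T$ is power bounded and $(\cR,\cO,\mfM)\models\TM$. After naming all $\cL(\emptyset)$-definable functions, we have quantifier elimination in $\Ls$ by Fact~\ref{fact:KK}. Fix $A\subseteq\cR$.

An $\Ls(A)$-definable set $Y\subseteq\cR^n$ is \textbf{admissible} if each point of $Y$ lies in a box $U$ such that $Y\cap U=W\cap U$ for some $\cL(A\cup\mfM)$-definable set $W$. An $\Ls(A)$-definable map $f\colon Y\to\cR^k$ on an admissible set is admissible if it is continuous and each point of $Y$ lies in a box $U$ such that $f$ agrees on $Y\cap U$ with an $\cL(A\cup\mfM)$-definable map $\cR^n\to\cR^k$. Two properties are immediate:
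\begin{enumerate}[(i)]
\item If $f\colon Y\to\cR^k$ is admissible and $D\subseteq\cR^k$ is $\cL(A)$-definable, then $f^{-1}(D)$ is admissible.
\item Finite intersections of admissible sets are admissible, as are restrictions of admissible maps to admissible subsets.
\end{enumerate}
The following is a version of~\cite[Lemma 3.2]{KK} in several variables and with no exceptional set.

\begin{lemma}\label{lem:terms}
Let $\tau$ be a finite tuple of $\Ls(A)$-terms in $n$ variables. Then $\cR^n$ has a finite partition into admissible sets, on each of which $\tau$ is admissible.
\end{lemma}
\begin{proof}
By (ii), partitions for the entries of a tuple have a common refinement which works for the tuple. We may therefore argue by induction on a single term $\tau$. Variables and constants are clear. Otherwise, $\tau=g(\sigma)$ for a function symbol $g$ and a $k$-tuple $\sigma$ of shorter terms. Let $Y$ be a piece of a partition for $\sigma$.

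If $g\in\cL$, then partition $\cR^k$ into $\cL(\emptyset)$-definable cells $C$ on which $g$ is continuous. Each $Y\cap\sigma^{-1}(C)$ is admissible by (i), and $\tau$ is admissible on it. If $g=s$, then use (i) to split $Y$ according to whether $\sigma$ vanishes. Since $\sigma$ is continuous on $Y$, the restriction of $\tau$ to either piece is locally constant, with values in $\mfM\cup\{0\}$. It is thus admissible.
\end{proof}

\begin{corollary}\label{cor:admissible}
Each $\Ls(A)$-definable subset of $\cR^n$ is a finite disjoint union of admissible sets.
\end{corollary}
\begin{proof}
Quantifier elimination presents the set as $\tau^{-1}(D)$, with $\tau$ a tuple of $\Ls(A)$-terms and $D$ an $\cL(\emptyset)$-definable set. Apply Lemma~\ref{lem:terms} and (i).
\end{proof}

Fix $p\in\N$. A point $a$ of a set $X\subseteq\cR^n$ is \textbf{$d$-regular} if it lies in a box $U$ such that, up to a permutation of coordinates, $X\cap U$ is the graph of a $C^p$-map from an open subset of $\cR^d$ to $\cR^{n-d}$. The same then holds for any smaller box. We call $X$ a \textbf{$C^p$-manifold} if there is $d$ such that all of its points are $d$-regular.

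\begin{theorem}\label{thm:manifolds}
Each $\Ls(A)$-definable subset of $\cR^n$ is a finite disjoint union of admissible $C^p$-manifolds.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:admissible}, it suffices to treat a nonempty admissible set $Y$. Near each of its points, $Y$ is $\cL(\cR)$-definable, so it has a local o-minimal dimension there. We use induction on the maximum $d$ of these local dimensions. Let $Y'$ be the set of $d$-regular points of $Y$, which is $\Ls(A)$-definable and open in $Y$. In particular, $Y'$ is a $C^p$-manifold.

Given $a\in Y$, take a box $U\ni a$ and an $\cL(A\cup\mfM)$-definable set $W$ such that $Y\cap U=W\cap U$ and this set has dimension at most $d$. The set $W'$ of $d$-regular points of $W$ is $\cL(A\cup\mfM)$-definable, and $Y'\cap U=W'\cap U$. Hence both $Y'$ and $Y\setminus Y'$ are admissible. Now partition $W\cap U$ into $C^p$-cells. A point which belongs to a $d$-dimensional cell and to the closure of no other cell is $d$-regular. Every other point lies in a cell of dimension less than $d$ or in the frontier of a cell. Thus $(Y\setminus Y')\cap U$ has dimension less than $d$. It follows that $Y\setminus Y'$ is either empty or covered by the inductive hypothesis.
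\end{proof}

A manifold in $\cR$ is open or discrete, so the case $n=1$ is~\cite[Theorem 3.3]{KK}. For d-minimal expansions of the real field, decompositions of this kind go back to Miller~\cite{Mi05}.

%------------------------------------------%
\section{D-minimality}\label{sec:dmin}
%------------------------------------------%
The \textbf{dimension} $\dim X$ of a nonempty definable set $X\subseteq\cR^n$ is the greatest $d$ such that some coordinate projection of $X$ to $\cR^d$ has interior. We put $\dim\emptyset\coloneqq-\infty$. This extends o-minimal dimension, and in a definable family, the condition $\dim X_b=d$ is first-order in $b$. We will compute dimension as a rank over $\mfM$, as one does with the small closure in a dense pair; compare~\cite{Fo11}. Pynn-Coates~\cite{PC25} has developed an analogous dimension theory for transserial tame pairs.

Call a model of $\TM$ \textbf{wide} if $|\cR|>|\mfM|+|\cL|$.

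\begin{lemma}\label{lem:wide}
$\TM$ has a wide model.
\end{lemma}
\begin{proof}
Take any model $(\cR,\cO,\mfM)$ and put $\kappa\coloneqq|\mfM|+|\cL|$. Apply Fact~\ref{fact:residue} $\kappa^+$ times, taking unions at limit stages. The result is a model of $\TO$ of size at least $\kappa^+$ with the original value group, so $\mfM$ is still a compatible monomial group for it.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $\cR$ be wide, let $A$ be finite, and let $X\subseteq\cR^n$ be nonempty and $\Ls(A)$-definable. Then $\dim(X\cap U)\geq\rkL(a|A\cup\mfM)$ for each $a\in X$ and each box $U\ni a$, and
\[
\dim X\ =\ \max\{\rkL(a|A\cup\mfM):a\in X\}.
\]
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:admissible}, after shrinking $U$ there is an $\cL(A\cup\mfM)$-definable cell $C$ with $a\in C\cap U\subseteq X$. Then
\[
\dim(X\cap U)\ \geq\ \dim(C\cap U)\ =\ \dim C\ \geq\ \rkL(a|A\cup\mfM).
\]
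It remains to find a point of rank at least $d\coloneqq\dim X$. Take a box in $\cR^d$ contained in a coordinate projection of $X$. Every interval has size $|\cR|$, while $|\dclL(B\cup\mfM)|<|\cR|$ for finite $B$. Choosing coordinates one at a time, we find a point of this box which is independent over $A\cup\mfM$. Any point of $X$ above it has rank at least $d$.
\end{proof}

\begin{theorem}\label{thm:dimension}
In every model of $\TM$, the following hold for definable sets $X,Y\subseteq\cR^n$ and definable maps $f\colon X\to\cR^m$:
\begin{enumerate}
\item $\dim(X\cup Y)=\max(\dim X,\dim Y)$.
\item If all nonempty fibers of $f$ have dimension $d$, then $\dim X=\dim f(X)+d$.
\item If $X\neq\emptyset$, then there is $a\in X$ with $\dim(X\cap U)=\dim X$ for all boxes $U\ni a$.
\item $\dim f(X)\leq\dim X$.
\item $\dim\cl(X)=\dim X$, where $\cl$ denotes topological closure.
\end{enumerate}
\end{theorem}
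\begin{proof}
For fixed defining formulas, each of (1)--(3) is expressed by a sentence, in which we quantify over the parameters. Since $\TM$ is complete, Lemma~\ref{lem:wide} lets us check these sentences in a wide model. Take a finite set $A$ over which the data are defined. Then (1) and (3) follow directly from Lemma~\ref{lem:rank}.

For (2), let $a\in X$ and put $b\coloneqq f(a)$. Lemma~\ref{lem:rank}, applied to the $\Ls(Aa)$-definable set $\{b\}$, gives $\rkL(b|Aa\cup\mfM)=0$. By additivity of rank,
\[
\rkL(a|A\cup\mfM)\ =\ \rkL(b|A\cup\mfM)+\rkL(a|Ab\cup\mfM).
\]
For fixed $b$, the maximum of the last term over $a\in f^{-1}(b)$ is $d$. Maximizing over $b\in f(X)$ now gives (2).

We return to an arbitrary model. For (4), partition $f(X)$ by the dimension of the fiber, and use (1) and (2). For (5), we first show that a definable set which is dense in some box has interior. Finite unions of nowhere dense sets are nowhere dense, so we may assume that the set is admissible. It is then $\cL(\cR)$-definable and dense inside a smaller box, and so it has interior by o-minimality. Now let $\rho$ be a coordinate projection. If $\rho(\cl(X))$ has interior, then so does $\cl(\rho(X))$, and hence so does $\rho(X)$.
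\end{proof}

For an expansion of an ordered field, \textbf{d-minimality} in the sense of~\cite[Section 9]{Fo11} amounts to the following conditions on every elementarily equivalent structure $K$:
\begin{enumerate}[(D1)]
\item Each definable subset of $K$ with empty interior is a finite union of discrete sets.
\item If $X\subseteq K^n$ is definable and discrete, then its projection to the first coordinate has empty interior.
\item If $X\subseteq K^2$ is definable and the fiber $X_a$ has interior for every $a$ in some nonempty definable open set $U\subseteq K$, then $X$ has interior.
\end{enumerate}

\begin{corollary}\label{cor:dmin}
Every model of $\TM$ is d-minimal. Moreover, the image of a definable discrete set under a definable map to $\cR$ is a finite union of discrete sets, and hence nowhere dense.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:manifolds} gives (D1). A nonempty definable discrete set has dimension $0$ by Theorem~\ref{thm:dimension}(3), and so do its definable images, by part (4). This gives (D2) and, together with (D1), the last assertion. In (D3), the set $X\cap(U\times\cR)$ has dimension $2$ by Theorem~\ref{thm:dimension}(2).
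\end{proof}

%------------------------------------------%
\section{Incompatible monomial groups}\label{sec:incompatible}
%------------------------------------------%
Here $T$ is power bounded with $\Lambda\neq\Q$. The failure of a monomial group to respect an irrational power is measured by a definable function on $\Gamma$, and we can prescribe this function on a basis.

\begin{proposition}\label{prop:incompatible}
Let $(\cR,\cO)\models\TO$, and suppose that $\dim_\Lambda\Gamma$ is infinite. Then there is a monomial group $\mfM$ such that $(\cR,\cO,\mfM)$ defines $\Z$.
\end{proposition}
\begin{proof}
Let $\sigma_0\colon\Gamma\to\cR^>$ be a $\Lambda$-linear section of $v$. Fix $\lambda\in\Lambda\setminus\Q$ and a $\Q$-linear map $\theta\colon\Lambda\to\Q$ with $\theta(1)=0$ and $\theta(\lambda)=1$. Choose a $\Lambda$-basis $(\gamma_i)_{i\in I}$ for $\Gamma$ consisting of positive elements, with $\N\subseteq I$. For $n\in\N$, put $u_n\coloneqq1+(n+1)\sigma_0(\gamma_n)$. For $\gamma=\sum_i\mu_i\gamma_i\in\Gamma$, put
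\[
\sigma(\gamma)\ \coloneqq\ \sigma_0(\gamma)\prod_{n\in\N}u_n^{\theta(\mu_n)},
\]
where all but finitely many factors are $1$. Then $\sigma$ is a homomorphism and a section of $v$, so $\mfM\coloneqq\sigma(\Gamma)$ is a monomial group. The structure $(\cR,\cO,\mfM)$ defines $\sigma$, and hence also the function
\[
\delta(\gamma)\ \coloneqq\ \frac{\sigma(\lambda\gamma)}{\sigma(\gamma)^\lambda}\ =\ \prod_{n\in\N}u_n^{\theta(\lambda\mu_n)-\lambda\theta(\mu_n)}.
\]
Note that $\sigma(\gamma_n)=\sigma_0(\gamma_n)$ and $\delta(\gamma_n)=u_n$.

Let $\nu\in\Lambda^\times\subseteq\cO^\times$. By Taylor's theorem, there is $C\in\dclL(\emptyset)\subseteq\cO$ with $|(1+x)^\nu-1-\nu x|\leq Cx^2$ for $|x|\leq1/2$. Hence $v(u_n^\nu-1)=\gamma_n$. As the $\gamma_n$ are positive and distinct, it follows that $v(\delta(\gamma)-1)$ is one of the $\gamma_n$ whenever $\delta(\gamma)\neq1$. Therefore
\[
\{\gamma\in\Gamma:\delta(\gamma)\neq1\text{ and }v(\delta(\gamma)-1)=\gamma\}\ =\ \{\gamma_n:n\in\N\}.
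\]
The image of this definable set under $\gamma\mapsto(\delta(\gamma)-1)/\sigma(\gamma)$ is $\{1,2,3,\ldots\}$.
\end{proof}

The hypothesis on $\Gamma$ holds in any sufficiently saturated model of $\TO$.

%------------------------------------------%
\section{Cobounded subgroups}\label{sec:cobounded}
%------------------------------------------%
Let $K$ be an arbitrary ordered field. We first show that a definable family which is closed under adding a point gives a discretely ordered subring, even if we know nothing about its infinite members. The two passages to a stabilizer in the proof are a form of Solovay's method of shortening cuts; see~\cite{HP93}.

\begin{lemma}\label{lem:adjunction}
Suppose that an expansion of $K$ defines a subfield $F$ and a family $\cS$ of subsets of $F$ such that $\emptyset\in\cS$, and $S\cup\{a\}\in\cS$ for all $S\in\cS$ and $a\in F$. Then it defines a discretely ordered subring of $F$.
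\end{lemma}
\begin{proof}
Call $S\in\cS$ \emph{initial} if $S\subseteq F^{\geq}$ and $c-1\in S$ for every nonzero $c\in S$. Let $N$ be the union of the initial sets, so $N$ is definable. The set $\{0\}$ is initial, and if $S$ is initial and $c\in S$, then $S\cup\{c+1\}$ is initial. Thus
\[
0\in N,\qquad N+1\subseteq N,\qquad (N\setminus\{0\})-1\subseteq N,\qquad N\subseteq F^{\geq}.
\]
The last two properties give $N\cap(0,1)=\emptyset$. Put $D\coloneqq N\cup(-N)$. Then $D+1\subseteq D$, and since $D=-D$, we even have $D+1=D$. Hence
\[
G\ \coloneqq\ \{g\in F:g+D=D\}
\]
is a definable additive group containing $1$. It is contained in $D$, because $0\in D$. Finally,
\[
Z\ \coloneqq\ \{z\in F:zG\subseteq G\}
\]
is a definable subring of $F$. As $1\in G$, we have $Z\subseteq G\subseteq D$, so $Z\cap(0,1)=\emptyset$.
\end{proof}

The sets $S_x$ in the next proof are modeled on those used by Kartas~\cite[Section 2]{Ka22}.

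\begin{proposition}\label{prop:criterion}
Let $F$ be a subfield of $K$, and let $H$ be a proper $F$-linear subspace of $K$ which is open and cobounded. Then $(K,F,H)$ defines a discretely ordered subring of $F$.
\end{proposition}
\begin{proof}
Take $\epsilon,d\in K^>$ with $(-\epsilon,\epsilon)\subseteq H$ and $K=H+[-d,d]$. As $H\neq K$, there is $e\in[-d,d]\setminus H$. For $c\in F^\times$ we have $e/c\notin H$, so $|e/c|\geq\epsilon$. Thus $|c|\leq b\coloneqq d/\epsilon$ for all $c\in F$. Fix $t\in K^>$ with $bt\leq1/2$ and $2dbt<\epsilon$. For $c\in F$ and $|u|\leq d$, we have $|uct/(1-ct)|\leq2dbt<\epsilon$, so
\begin{equation}\label{eq:constant}
\frac{u}{1-ct}\ \equiv\ u\pmod H.
\end{equation}
For $x\in K$, put
\[
S_x\ \coloneqq\ \Big\{c\in F:\frac{x}{1-ct}\in H\Big\}.
\]
We check that Lemma~\ref{lem:adjunction} applies to the definable family $(S_x)_{x\in K}$. By~\eqref{eq:constant}, we have $S_e=\emptyset$.

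Let $x\in K$ and $a\in F$. Take $u\in[-d,d]$ with $x/t\equiv u\pmod H$, and put $y\coloneqq x/t-u-ax$. For each $c\in F$, we compute
\[
\frac{y}{1-ct}\ =\ \Big(\frac{x}{t}-\frac{u}{1-ct}\Big)+(c-a)\frac{x}{1-ct}\ \equiv\ (c-a)\frac{x}{1-ct}\pmod H,
\]
where the congruence uses~\eqref{eq:constant} and the choice of $u$. Since $H$ is an $F$-subspace, the right side lies in $H$ exactly when $c=a$ or $c\in S_x$. Hence $S_y=S_x\cup\{a\}$.
\end{proof}

A discrete subgroup is not open, and it does not come with a field of scalars. We supply both by means of a valuation which the subgroup itself defines. Camacho~\cite{Ca17} used a stabilizer like the ring $E$ below to define the coefficient field of a Hahn field.

\begin{theorem}\label{thm:lattice}
Let $V$ be a discrete cobounded additive subgroup of $K$. Then $(K,V)$ defines a discretely ordered subring of $K$ without parameters.
\end{theorem}
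\begin{proof}
By Lemma~\ref{lem:parameters}, we may use parameters. Coboundedness gives $V\neq\{0\}$. If $V$ has a least positive element $w$, then the subring $\{z\in K:zV\subseteq V\}$ is discretely ordered, since $0<z<1$ implies $0<zw<w$.

Suppose that $V$ has no least positive element, and put
\[
B\ \coloneqq\ \{x\in K:|x|<w\text{ for all }w\in V^>\}.
\]
This set is convex and bounded, $B\cap V=\{0\}$, and $B\neq\{0\}$ because $V$ is discrete. Given $w\in V^>$, take $w'\in V$ with $0<w'<w$. One of $w'$ and $w-w'$ is at most $w/2$, so $|x|<w/2$ for all $x\in B$. Hence $B$ is an additive group. It follows that
\[
\cO_B\ \coloneqq\ \{c\in K:cB\subseteq B\}
\]
is a convex subring of $K$. It is proper, since $B$ is nonzero and bounded. Let $\smallo_B$ be its maximal ideal, and consider the subring
\[
E\ \coloneqq\ \{c\in\cO_B:cV\subseteq V\}.
\]
We claim that each nonzero $c\in E$ is a unit of $\cO_B$. Let $x\in B$. For every $w\in V^>$, we have $|c|w\in V^>$, so $|x|<|c|w$. Thus $x/c\in B$, which proves the claim.

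The fraction field $F$ of $E$ is therefore a definable subfield of $K$ contained in $\cO_B$. Fix $e\in B^>$, and put
\[
H\ \coloneqq\ \{w/r:w\in V,\ r\in E\setminus\{0\}\}+e\smallo_B.
\]
Both summands are $F$-subspaces of $K$, so $H$ is a definable $F$-subspace. It is cobounded as it contains $V$, and it is open as it contains $e\smallo_B$. Suppose that $e\in H$, and write $e=w/r+e\eta$ with $w\in V$, $r\in E\setminus\{0\}$, and $\eta\in\smallo_B$. Then $w=r(1-\eta)e$ is a nonzero element of $B\cap V$, a contradiction. So $H\neq K$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

%------------------------------------------%
\section{Exponential \texorpdfstring{$T$}{T}}\label{sec:exponential}
%------------------------------------------%
Except in the final two corollaries, $T$ is now exponential, and $\cO$ is any proper convex subring of $\cR$. We do not need $\cO$ to be $T$-convex.

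\begin{theorem}\label{thm:main}
Let $G$ be a discrete cobounded subgroup of $\cR^>$. Then $(\cR,G)$ defines a discretely ordered subring of $\cR$ without parameters. In particular, this holds when $G$ is any monomial group for $(\cR,\cO)$.
\end{theorem}
\begin{proof}
Since $\log$ is an isomorphism of ordered groups, $\log G$ is discrete and cobounded, and Theorem~\ref{thm:lattice} applies to it. A monomial group $\mfM$ is discrete because $\mfM\cap(1+\smallo)=\{1\}$. It is cobounded because $\cR^>=\mfM\cdot(\cO^\times)^>$ and $(\cO^\times)^>\subseteq[d^{-1},d]$ for any $d>\cO$.
\end{proof}

Neither hypothesis on $G$ can be omitted. If $(\cR,\cR_0)$ is a proper tame pair of models of $T$, then $\cR_0^>$ is a discrete subgroup of $\cR^>$. If $(\cR,\cR_0)$ is a dense pair, then $\cR_0^>$ is cobounded. Both kinds of pairs are dependent, by G\"unayd{\i}n and Hieronymi~\cite{GH11}, so neither defines a discretely ordered subring.

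The kernel of an angular component is not discrete, so for angular components we return to Proposition~\ref{prop:criterion}. The field $F$ below is defined as Kartas defines the coefficient field in~\cite[Lemma 2.1.1]{Ka22}, though here it need not map onto $\bk$.

\begin{theorem}\label{thm:ac}
Let $\ac$ be any angular component for $(\cR,\cO)$. Then $(\cR,\cO,\ac)$ defines a discretely ordered subring of $\cR$ without parameters.
\end{theorem}
\begin{proof}
The mean value theorem gives $\exp x\geq1+x$ for all $x$. Consequently,
\[
1+x\leq\exp x\leq(1-x)^{-1}\quad\text{for }x<1,\qquad 1-w^{-1}\leq\log w\leq w-1\quad\text{for }w>0.
\]
These inequalities show that $\exp(\smallo)=1+\smallo$ and that $\log$ maps $(\cO^\times)^>$ into $\cO$. Hence $\pi(w)\mapsto\pi(\log w)$ is a well-defined injective homomorphism $L$ from $\bk^>$ to the additive group of $\bk$. For $x\in\cR$, the element $\ac(\exp x)=\ac(\exp(x/2))^2$ is positive, so we have a definable additive map
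\[
\ell\colon\cR\to\bk,\qquad \ell(x)\ \coloneqq\ L(\ac(\exp x)).
\]
Its kernel is $H\coloneqq\{x\in\cR:\ac(\exp x)=1\}$. This group contains $\smallo$, so it is open, and it omits $\log2$, so it is proper. Given $x\in\cR$, take $w\in(\cO^\times)^>$ with $\pi(w)=\ac(\exp x)$. Then $x-\log w\in H$. Thus $\cR=H+\cO$, and $H$ is cobounded.

Now put
\[
F\ \coloneqq\ \{c\in\cO:\ell(cx)=\pi(c)\ell(x)\text{ for all }x\in\cR\}.
\]
Since $\ell$ is additive, $F$ is a definable subring of $\cO$, and $FH\subseteq H$. Let $c\in F$ be nonzero. If $\pi(c)=0$, then $\ell$ vanishes on $c\cR=\cR$, which is false. So $c\in\cO^\times$, and the identity $\ell(x)=\pi(c)\ell(x/c)$ shows that $c^{-1}\in F$. Thus $F$ is a field and $H$ is an $F$-subspace. We conclude by Proposition~\ref{prop:criterion} and Lemma~\ref{lem:parameters}.
\end{proof}

These proofs use very little about $\cR$. Theorem~\ref{thm:main} holds for any ordered field $K$ with an isomorphism of ordered groups $\exp\colon K\to K^>$, and Theorem~\ref{thm:ac} holds if in addition $\exp x\geq1+x$ for all $x$.

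\begin{corollary}\label{cor:wild}
Expand $(\cR,\cO)$ by any monomial group or any angular component.
\begin{enumerate}
\item The expansion defines a model of Robinson arithmetic, and its theory is undecidable.
\item Some $\emptyset$-definable set has $\N$ as an initial segment. Hence $\N$ is externally definable, and the theory has the antichain tree property.
\item The structure induced on $\bk$ defines a discretely ordered subring of $\bk$.
\item If $\bk$ is archimedean, then $\Z$ is $\emptyset$-definable.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $Z$ be the subring given by Theorem~\ref{thm:main} or~\ref{thm:ac}. Then (1) follows from the essential undecidability of Robinson arithmetic~\cite{TMR53}, applied to $Z^{\geq}$. For (2), the set $Z^{\geq}$ has $\N$ as an initial segment, so $\N$ is its intersection with a convex set. The proof of the antichain tree property in~\cite[Corollary 5.4]{KK} uses only a definable set with initial segment $\N$. For (3), take the ring $\pi(Z\cap\cO)$; it is discretely ordered, as $0<\pi(z)<1$ implies $0<z<1$. In (4), $\cO$ is the convex hull of $\Z$, so $Z\cap\cO=\Z$.
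\end{proof}

The geometric conclusion of Corollary~\ref{cor:dmin} also fails for every monomial group.

\begin{proposition}\label{prop:notdmin}
Let $\mfM$ be any monomial group for $(\cR,\cO)$. Then $(\cR,\cO,\mfM)$ defines a discrete subset of $\cR^2$ whose projection to the first coordinate is dense in $\cR$. In particular, this structure is not d-minimal.
\end{proposition}
\begin{proof}
Put $V\coloneqq\log\mfM$ and $X\coloneqq\{(\fm w,\fm):w\in V,\ \fm\in\mfM\}$. Then $X$ is the image of $V\times\mfM$ under a homeomorphism of $\cR\times\cR^>$, so it is discrete. Take $d$ with $\cR=V+[-d,d]$. Then $\cR=\fm V+[-\fm d,\fm d]$ for each $\fm\in\mfM$, and $\mfM$ has arbitrarily small elements. Hence the projection of $X$ is dense. Under (D1) and (D2), it would be a finite union of discrete sets, and thus nowhere dense.
\end{proof}

We finish by combining the results for all $T$. For angular components there is a dichotomy with no compatibility hypothesis on either side.

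\begin{corollary}\label{cor:acdichotomy}
Let $T$ be arbitrary, let $(\cR,\cO)\models\TO$, and let $\ac$ be any angular component. If $T$ is power bounded, then every infinite subset of $\cR$ definable in $(\cR,\cO,\ac)$ has interior. Otherwise, $(\cR,\cO,\ac)$ defines a discretely ordered subring.
\end{corollary}
\begin{proof}
The map $\ac$ factors through $\cR^\times/(1+\smallo)$ and takes values in the subgroup $\bk^\times=\cO^\times/(1+\smallo)$, so the first assertion follows from Fact~\ref{fact:hmin}. The second follows from Fact~\ref{fact:miller} and Theorem~\ref{thm:ac}.
\end{proof}

\begin{corollary}\label{cor:trichotomy}
Let $T$ be arbitrary and let $(\cR,\cO)\models\TO$. Exactly one of the following holds:
\begin{enumerate}
\item $T$ is power bounded with $\Lambda=\Q$, and $(\cR,\cO,\mfM)$ is distal and d-minimal for every monomial group $\mfM$.
\item $T$ is power bounded with $\Lambda\neq\Q$, and $(\cR,\cO,\mfM)$ is distal and d-minimal for some monomial group $\mfM$. If $\dim_\Lambda\Gamma$ is infinite, then another monomial group defines $\Z$.
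\item $T$ is exponential, and for every monomial group $\mfM$, the structure $(\cR,\cO,\mfM)$ defines a discretely ordered subring and is neither dependent nor d-minimal.
\end{enumerate}
In particular, $T$ is power bounded if and only if some expansion of $(\cR,\cO)$ by a monomial group defines no discretely ordered subring.
\end{corollary}
\begin{proof}
The three conditions on $T$ are exclusive and exhaustive by Fact~\ref{fact:miller}. The tameness assertions in (1) and (2) are Fact~\ref{fact:KK} and Corollary~\ref{cor:dmin}, and the rest of (2) is Proposition~\ref{prop:incompatible}. Case (3) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:notdmin}. The final assertion holds because distal theories are dependent.
\end{proof}

\end{document}
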